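\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\kbp}{\texttt{$k$-BAL\-ANCED PAR\-TI\-TION\-ING}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\load}{\mathrm{load}}

\begin{document}

\title{Near-Balanced Partitioning is Approximable:\\
A Scheme for Grids and a Constant Factor for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \kbp problem asks to cut a graph into $k$ equal-sized sets using few edges.
With exactly equal sizes it admits no useful approximation, even on solid grid
graphs. If the sizes may be exceeded by a factor of $1+\eps$, the best ratio
known for general $k$ has been $O(\log n)$, also on grids. We improve on this in
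three ways, keeping the imbalance at $1+\eps$ and letting $k$ be part of the
input. For \emph{solid grid graphs}, and for all uniform two-dimensional meshes
without large holes, we give a polynomial-time approximation scheme. It runs in
near-linear time for fixed $k$ and $\eps$. For \emph{planar graphs}, and for
every class excluding a minor, we obtain a constant ratio that depends neither
on $k$ nor on $\eps$, in time $2^{\poly(1/\eps)}n^{O(1)}$. For \emph{general
graphs} and fixed $\eps$ we obtain the ratio $O(\sqrt{\log n\log k})$. The last
two ratios were previously known only with sets of twice the permitted size. By
a known hardness result, a super-polynomial dependence on $1/\eps$ is necessary
in all three cases.
\end{abstract}

\section{Model and Setting}

In the \kbp problem the $n$ vertices of a graph $G=(V,E)$ are to be divided into
$k$ possibly empty sets of at most $U=\lceil n/k\rceil$ vertices each, where
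$2\le k\le n$. The objective is the \emph{cut size}, that is, the number of
edges whose ends lie in different sets. We call such a solution \emph{perfectly
balanced} and write $\OPT$ for the least cut size it can have. The problem
models the distribution of a finite element computation over $k$ processors. The
set sizes are the loads, and the cut size measures the communication.
Two-dimensional models lead to planar graphs. The basic examples are the
\emph{solid grid graphs}: the finite connected subgraphs of the square lattice
in which every bounded face is a unit square.

Feldmann~\cite{F13} proved that on solid grid graphs it is NP-hard to
approximate $\OPT$ within $n^c$, for any $c<1/2$. One therefore considers
\emph{near-balanced} solutions, whose sets have at most $(1+\eps)U$ vertices,
and still compares their cut size with $\OPT$. He also proved that, unless P=NP,
no algorithm running in time polynomial in $n/\eps$ finds such solutions with
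ratio $n^c/\eps^d$, for any constants $c<1/2$ and $d$. His article asks for
properties of graphs that do permit good approximations, and it names
fixed-parameter tractability as a possible way forward.

What is achievable once the running time may depend freely on $\eps$? If the
sets may have $2U$ vertices, then a constant ratio is known for planar
graphs~\cite{ENRS99,KPR93}, and $O(\sqrt{\log n\log k})$ is known for general
graphs~\cite{KNS09}. But doubling the load of a processor defeats the purpose of
balancing. For near-balanced solutions the best known ratio is the $O(\log n)$
of Feldmann and Foschini~\cite{FF15}. To our knowledge nothing better was known
for general $k$ on planar graphs, or even on solid grids.

In this article we prove the following. All three algorithms compute
near-balanced solutions, and $k$ is part of the input.
\begin{itemize}
\item On solid grid graphs the ratio $1+\eps$ can be achieved in time
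$n\cdot(\log n/\eps)^{O(1/\eps)}\cdot(k/\eps)^{O(1/\eps^2)}$
(Theorem~\ref{thm:mesh}). The same holds for every uniform mesh of a planar
domain without large holes, whatever the shape of the domain.
\item On planar graphs, and on graphs excluding any fixed minor, a constant
ratio independent of $k$ and $\eps$ can be achieved in time
$2^{\poly(1/\eps)}n^{O(1)}$ (Theorem~\ref{thm:minor}).
\item On general graphs the same running time suffices for the ratio
$O(\sqrt{\log n\log k})$ when $\eps$ is fixed (Theorem~\ref{thm:general}).
\end{itemize}
So on the graphs for which the hardness was proved, any fixed slack in the set
sizes lowers the achievable ratio from $n^{1/2-o(1)}$ to $1+\eps$.

The three results come from one general algorithm. It optimises over a
restricted family of partitions, which is described by what we call a
\emph{template}. For each graph class we show that a template of bounded
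treewidth contains a good solution. For meshes we cut along a random hierarchy
of lines. On each line segment we retain only the few longest stretches that the
optimum leaves uncut. For planar graphs we first cut the graph into pieces of
size $2U$. We then show that each piece can be contracted to a graph of bounded
treewidth while moving only few vertices to a wrong set. Although this
contraction must become finer as $\eps$ decreases, the factor it loses in the
cut size does not grow.

\paragraph*{Related Work.}
Near-balanced solutions were first obtained by Andreev and R\"acke~\cite{AR06},
with ratio $O(\log^{1.5}(n)/\eps^2)$. The algorithm of~\cite{FF15} achieves
ratio $1$ on trees and reaches $O(\log n)$ through R\"acke's tree
decompositions~\cite{R08}. In both articles the exponent of $n$ in the running
time depends on $\eps$. Henzinger {\it et al.}~\cite{HNRS23} obtain the ratio
$O(\log^4 n)$ in near-linear time for fixed $k$ and $\eps$. For $k=2$, Fox {\it
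et al.}~\cite{FKM15} give a bicriteria approximation scheme on planar graphs.
When the largest boundary of a set is minimised instead, Bansal {\it et
al.}~\cite{BFK14} obtain a constant ratio on minor-free graphs with sets of size
$(2+\eps)U$, and R\"acke and Stotz~\cite{RS16} obtain a polylogarithmic ratio
with near-balanced sets.

Several of our tools are borrowed. Counting large sets by rounded size and
placing small sets greedily goes back to Hochbaum and Shmoys~\cite{HS87}, and is
used for this problem in~\cite{AR06,FF15}. Rounding inside the dynamic program
is in the spirit of~\cite{HNRS23}. The randomly shifted hierarchy of lines and
the subdivision of its segments are due to Arora~\cite{A98}. Our contraction
lemma uses multiplicative weights as in~\cite{R08}, and it is related to the
vertex sparsifiers of Englert {\it et al.}~\cite{EGK14}. Repeated sparse cuts
are used for near-balanced bisections by Leighton and Rao~\cite{LR99}.

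\section{A General Algorithm}

Throughout we assume $0<\eps\le 1/2$ and set $\gamma=\eps/4$. By decreasing
$\eps$ slightly we may take $1/\gamma$ to be an integer. For the analysis we fix
an optimal perfectly balanced solution, viewed as a colouring
$X\colon V\to\{1,\ldots,k\}$. Our algorithms first cut the graph into many sets
and then merge these into $k$ sets. Merging never increases the cut size, so we
need a condition under which it can be done with good balance.

\begin{dfn}\label{dfn:packable}
A set of vertices is \emph{large} if it has more than $2\gamma U$ elements. A
partition of $V$ is \emph{packable} if its large sets can be distributed over
$k$ bins so that no bin receives more than $(1+2\gamma)U$ vertices.
\end{dfn}

We will know the sizes of the sets only approximately. An \emph{estimate} for a
set $K$ is a number $s$ with $|K|\le s\le(1+\gamma)|K|$, and the \emph{index} of
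$K$ is then $\lceil s/(\gamma^2U)\rceil$. Let $J=(1+4\gamma)/\gamma^2$. The
\emph{signature} of a family of sets with estimates is the vector that records,
for each integer $j$ with $3/\gamma<j\le J$, the number of sets of index $j$. It
is undefined if some index exceeds $J$. Every set counted in the signature has
more than $3\gamma U/(1+\gamma)$ vertices and hence is large. A
\emph{configuration} is a vector $(z_j)$ of non-negative integers, indexed in
the same way, with $\sum_j jz_j\le J$. A signature is \emph{feasible} if it is a
sum of $k$ configurations.

\begin{lem}\label{lem:packing}
A packable partition of $V$ has a feasible signature, whichever estimates are
used. Conversely, the sets of any partition of $V$ with a feasible signature can
be merged into a near-balanced solution.
\end{lem}
\begin{proof}
In a packable partition each bin holds at most $(1+2\gamma)/(2\gamma)$ large
sets. Since $\gamma\le1/8$, their indices sum to at most
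\[
\frac{(1+\gamma)(1+2\gamma)}{\gamma^2}+\frac{1+2\gamma}{2\gamma}
=\frac1{\gamma^2}+\frac7{2\gamma}+3\le J .
\]
Hence each bin yields a configuration.

For the converse, distribute the counted sets according to the $k$
configurations. Each bin receives at most $J\gamma^2U=(1+\eps)U$ vertices. Every
other set has at most $3\gamma U$ vertices. We add these sets one at a time to a
currently lightest bin. Such a bin holds at most $n/k\le U$ vertices beforehand,
and so at most $(1+\eps)U$ afterwards.
\end{proof}

Next we describe the families of partitions over which we optimise.

\begin{dfn}\label{dfn:template}
A \emph{template} for a graph consists of a partition of its vertices into
\emph{atoms}, a family of disjoint edge sets called \emph{bundles}, and a list
of \emph{options} for each bundle. An option is a collection of disjoint
non-empty subsets of the bundle, called \emph{ties}.

A \emph{selection} picks one option for each bundle. Its \emph{classes} form the
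finest partition of the vertices in which every atom lies in one class, and all
endpoints of each selected tie lie in one class. Its \emph{cost} is the number
of edges that join different atoms and lie in no selected tie.

The \emph{incidence graph} of the template is the bipartite graph on atoms and
bundles in which a bundle is adjacent to all atoms containing an endpoint of one
of its edges.
\end{dfn}

The cut size of the classes is at most the cost of the selection. Note that a
bundle may contain many edges. Thus the incidence graph can have small treewidth
even if the graph itself does not.

\begin{lem}\label{lem:dp}
Let a template be given for a graph with $N\le n$ vertices and $m$ edges.
Suppose that each bundle has at most $M$ options, each option has at most $r$
ties, and the incidence graph has treewidth at most $t$, where $M,r,t\ge1$.
There is a rule assigning estimates to the classes of every selection, such that
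a cheapest selection for each attainable signature can be found in time
\[
(N+m)\cdot\bigl(M\,(tr\log n/\gamma)^{r}\bigr)^{O(t)}\cdot
\bigl(2+N/(\gamma U)\bigr)^{O(1/\gamma^2)} .
\]
\end{lem}
\begin{proof}
In time $2^{O(t)}(N+m)$ we compute a rooted binary tree decomposition of the
incidence graph with width $O(t)$, depth $D=O(\log n)$, and an empty root
bag~\cite{BDD16,BH98}. We assign each atom, each bundle, and each edge of the
incidence graph to one node whose bag contains it.

Fix a selection and a node $z$. By \emph{objects} we mean the atoms, and the
selected ties of the bundles, that occur in a bag of the subtree of $z$. Join an
atom to a tie with an endpoint in it whenever the corresponding edge of the
incidence graph is assigned to this subtree. A resulting component is
\emph{open} if it contains an object from the bag of $z$, and \emph{closed}
otherwise. By the properties of tree decompositions, each closed component is a
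complete class. The \emph{weight} of a component is the total size of those of
its atoms that are assigned to the subtree.

The \emph{state} of $z$ consists of
\begin{itemize}
\item the options of the bundles in its bag,
\item the partition of the $O(tr)$ objects of the bag into open components,
\item an approximate weight for each open component, and
\item the signature of the closed components.
\end{itemize}
It is computed from the states of the children and the options of the bundles in
the bag. We unite components that share an object or are joined at $z$. We add
up their approximate weights and the sizes of their atoms assigned to $z$, and
round each non-zero sum up to a power of $1+\eta$, where $\eta=\gamma/(2D+2)$.
Components that have become closed are moved into the signature, with their
approximate weights as estimates. These are valid estimates since
$(1+\eta)^{D+1}\le1+\gamma$. This defines the rule.

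There are $O(\log^2 n/\gamma)$ possible approximate weights, and at most
$(1+N/(2\gamma U))^J$ signatures. Up to a constant that does not depend on the
selection, the cost is a sum over the bundles. For each node and state we store
the least total cost of the bundles assigned to the subtree. This table is
obtained by combining all pairs of states of the children with all consistent
choices of options for the bag. The table of the root gives the result.
\end{proof}

For meshes we will apply Lemma~\ref{lem:dp} to the whole graph. For the other
classes we first cut the graph into \emph{pieces}, which are connected vertex
sets of size at most $2U$. For a piece $Q$, let $x_Q$ be the number of edges of
$G[Q]$ cut by $X$. We call a selection of a template for $G[Q]$ \emph{faithful}
if each of its large classes can be given a colour so that, in total, at most
$2\gamma^2U$ vertices of these classes receive a colour different from theirs
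in~$X$.

\begin{lem}\label{lem:pieces}
Let a partition of $V$ into pieces be given, with cut size $S$. Suppose that for
each piece $Q$ we have $\poly(n/\eps)$ templates for $G[Q]$ with
$M,r,t\le\poly(1/\eps)$, one of which has a faithful selection of cost at most
$\rho x_Q$. Then a near-balanced solution of cut size at most $S+\rho\cdot\OPT$
can be computed in time $2^{\poly(1/\eps)}n^{O(1)}$.
\end{lem}
\begin{proof}
We first show that the classes of the faithful selections together form a
packable partition. Use the colours as bins. If a piece has a large class of
colour $i$, then it contains more than $2\gamma U-2\gamma^2U\ge\gamma U$
vertices that have colour $i$ in $X$. So there are at most $1/\gamma$ such
pieces. Each of them adds at most $2\gamma^2U$ wrongly coloured vertices to bin
$i$, which therefore receives at most $(1+2\gamma)U$ vertices.

Apply Lemma~\ref{lem:dp} to all templates, and keep a cheapest selection for
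each piece and signature. As $N\le2U$ and $(\log n)^q\le q^{O(q)}n$, this stays
within the time bound. It remains to choose one signature per piece so that the
sum is feasible and the total cost is least. By Lemma~\ref{lem:packing} this
cost is at most $\rho\sum_Qx_Q\le\rho\cdot\OPT$, and the resulting classes can
be merged as required.

The choice is an integer program with one block of $0/1$ variables for each
piece and for each of the $k$ bins. A piece picks exactly one signature, and a
bin picks exactly one configuration. At most $J$ linking equations state that
the signatures and the configurations have the same sum. All coefficients are at
most $1/\gamma$ in absolute value, and each block has $2^{\poly(1/\eps)}$
variables. Cslovjecsek {\it et al.}~\cite{CEH21} solve programs with $a$ linking
equations, one equation per block, coefficients bounded by $A$, and $\nu$
bounded variables in $(2aA)^{O(a^2)}\nu^{1+o(1)}$ arithmetic operations. This
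gives the claimed time.
\end{proof}

General graphs provide the simplest application, since no bundles are needed.

\begin{thm}\label{thm:general}
Given a partition into sets of at most $2U$ vertices with cut size at most
$\alpha\cdot\OPT$, one can compute with high probability a near-balanced
solution of ratio $\alpha+O(\eps^{-2}\log(1/\eps)\sqrt{\log n})$, in time
$2^{\poly(1/\eps)}n^{O(1)}$. In particular, for every fixed $\eps$ the ratio
$O(\sqrt{\log n\log k})$ is achievable.
\end{thm}
\begin{proof}
The pieces are the connected components of the given sets. If $x_Q=0$, the
template with the single atom $Q$ is faithful and has cost $0$. In addition we
build one template for each $x\in\{1,\ldots,|E(G[Q])|\}$, as follows.

The \emph{expansion} of a set $A$ is the least ratio between the number of edges
from $B$ to $A\setminus B$ and $|B|$, over all $B\subset A$ with
$0<|B|\le|A|/2$. A set $B$ attaining it within a factor
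$\sigma=O(\sqrt{\log n})$ can be found in polynomial time~\cite{ARV09}. Let
$\phi=x/(\gamma^2U)$ and start with the single atom $Q$. As long as this
algorithm finds a set $B$ of ratio at most $\sigma\phi$ in a large atom, split
$B$ off. At the end all large atoms have expansion greater than $\phi$. Each
vertex is on the smaller side of at most $\lceil\log_2(1/\gamma)\rceil$ splits.
Hence the only selection of this template costs at most
\[
\sigma\phi\cdot2U\cdot\lceil\log_2(1/\gamma)\rceil
=2\sigma\gamma^{-2}\lceil\log_2(1/\gamma)\rceil\,x .
\]

Let $x=x_Q$, and give each large atom its most frequent colour in $X$. Any other
colour occupies at most half of the atom, so each of its vertices accounts for
at least $\phi$ edges cut by $X$. Each edge is counted at most twice. Thus at
most $2x/\phi=2\gamma^2U$ vertices are wrongly coloured, and
Lemma~\ref{lem:pieces} applies.

For the last statement, add isolated vertices until there are $kU$ vertices,
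which does not change $\OPT$. The algorithm of Krauthgamer {\it et
al.}~\cite{KNS09} then provides sets of size at most $2U$ with
$\alpha=O(\sqrt{\log n\log k})$.
\end{proof}

\section{Consequences for Grids and Planar Graphs}

We begin with the approximation scheme, which works for the following graphs.

\begin{dfn}\label{dfn:mesh}
A \emph{mesh of density $c$} is a connected graph, given with a crossing-free
straight-line drawing, such that every edge and every bounded face has diameter
less than $1$, and every axis-parallel unit square contains at most $c$
vertices.
\end{dfn}

No condition is placed on the unbounded face. A solid grid graph scaled by $1/2$
is a mesh of density $9$. Other examples, after scaling, are connected grid
graphs whose holes have bounded size, and quasi-uniform triangulations of simple
polygons. From now on $c$ is a constant.

Let $G^+$ be obtained from a mesh $G$ by triangulating every bounded face with
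straight auxiliary edges. We build a template on $G^+$ in which auxiliary edges
are not counted in the cost. This does not affect Lemma~\ref{lem:dp}. The
bounded faces of $G^+$ are called \emph{triangles}. By planarity, only $O(1)$
edges and triangles meet any unit square.

Translate the drawing so that no vertex has an integer coordinate. By a
\emph{line} we mean a horizontal or vertical line with an integer coordinate. An
edge or triangle meets at most one line of each direction. When we walk along a
line, the edges crossed between two successive visits to the unbounded face form
a \emph{chord}. Consecutive edges of a chord lie on a common triangle, and we
say that the chord \emph{crosses} this triangle.

No triangle is crossed twice, so a chord is a cycle in the planar dual. Deleting
it therefore leaves exactly two components, both induced subgraphs. The crossed
triangles merge with the unbounded face. Hence the bounded faces of either
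component are exactly the triangles with all three vertices in it. We can thus
repeat the operation inside a component, whose chords are consecutive parts of
chords of $G^+$.

Let $L=\lceil\log_2n\rceil$ and choose $s\in\{0,\ldots,2^L-1\}$ uniformly at
random. The \emph{level} of a line with coordinate $a$ is the largest $i\le L$
such that $2^i$ divides $a+s$. For a fixed line of random level $i$, and for all
$y>0$,
\begin{equation}\label{eq:level}
\Pr[2^i\ge y]\le1/y\qquad\text{and}\qquad\mathrm{E}[2^i]\le L+1 .
\end{equation}

The atoms of the template are the single vertices. The bundles are defined by a
binary tree of connected vertex sets, called \emph{regions}, whose root is $V$.
Suppose that some edge of $G^+[R]$ crosses a line, and let $i$ be the highest
level of such a line. We call $i$ the level of $R$. Choose a chord of $G^+[R]$
on a line of level $i$. This chord is the bundle of $R$, and the two components
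left by deleting it are the children of $R$. If no edge of $G^+[R]$ crosses a
line, then $R$ is a leaf, and each of its edges forms a bundle by itself. Every
edge of $G^+$ lies in exactly one bundle.

Levels do not increase from a region to its children. A leaf lies in a unit
square. A region of level $i$ lies in an axis-parallel square of side $2^{i+1}$:
for $i<L$ because it crosses no line of higher level, and for $i=L$ because the
whole mesh has diameter less than $n$. So its bundle has $O(2^i)$ edges.

\begin{lem}\label{lem:treewidth}
For every $s$, the incidence graph has treewidth $O(1)$.
\end{lem}
\begin{proof}
Let the nodes of the incidence graph have non-negative weights of total $1$. We
show that $O(1)$ nodes can be deleted so that each remaining component has
weight at most $1/2$. This is known to imply treewidth $O(1)$~\cite{HW17}. Move
the weight of each bundle to one of its endpoints. This is harmless because
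whenever we delete a vertex we will also delete all bundles incident with it.

Call a region $R$ \emph{central} if every component of $G^+-R$ has weight at
most $1/2$. The root is central, so there is a central region $R$ without a
central child.

Suppose that $R$ is a leaf. Delete its vertices, and every bundle containing an
edge that is incident with $R$ or lies on a triangle with a vertex in $R$. These
are $O(1)$ nodes. Each remaining bundle has all its endpoints in one component
of $G^+-R$, and we are done.

Now let $R$ have level $i$ and children $R_1,R_2$. For $j=1,2$ let $D_j$ be the
component of $G^+-R_j$ of weight greater than $1/2$. Since $R$ is central, $D_1$
is not a component of $G^+-R$. So it consists of $R_2$ and all components of
$G^+-R$ adjacent to $R_2$, and symmetrically for $D_2$. Therefore $V$ is
partitioned into the following \emph{parts}, each of weight at most $1/2$: the
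set $V\setminus D_1$, the set $V\setminus D_2$, and the components of $G^+-R$
adjacent to both children. It suffices to show that only $O(1)$ bundles have
endpoints in different parts.

Let $F_j$ be the set of edges leaving $D_j$. Every edge between two parts lies
in $F_1\cup F_2$. Both $D_j$ and its complement are connected, so $F_j$ is a
cycle in the planar dual. Each edge of $F_j$ leaves $R_j$. It thus belongs to
the bundle of $R$ or of an ancestor of $R$, which lies on a line of level at
least $i$.

Call a triangle a \emph{corner} if it has a vertex in $R$ and meets two lines of
level at least $i$. These two lines are perpendicular, and their intersection
point is within distance $1$ of the triangle in each coordinate. Parallel lines
of level at least $i$ are at least $2^i$ apart, so only $O(1)$ of them pass
within distance $1$ of the square containing $R$. Hence there are $O(1)$
corners.

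A triangle $f$ is crossed by at most one bundle, since after that bundle is
removed no region contains all vertices of $f$. Denote this bundle by $B_f$ if
it exists. Suppose that $f$ contains an edge of $F_j$. Then $f$ has vertices
both inside and outside $R_j$, so $B_f$ exists and is the bundle of $R$ or of an
ancestor. If $f$ is not a corner, the line of $B_f$ is the only line of level at
least $i$ meeting $f$. This shows:
\begin{equation}\label{eq:corner}
\text{if $f$ is not a corner, then every edge of $F_1\cup F_2$ on $f$ belongs to
$B_f$.}
\end{equation}

The dual cycle $F_j$ visits the unbounded face at most once. By
\eqref{eq:corner} it can pass from one bundle to another only there or at a
corner. So $F_1\cup F_2$ meets $O(1)$ bundles. Delete these, and delete $B_f$
for every corner $f$.

Suppose that a remaining bundle has endpoints in different parts. Each of its
edges lies within a part, so two consecutive edges lie in different parts. The
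triangle $f$ between them contains an edge of $F_1\cup F_2$, and the bundle is
$B_f$. Either $f$ is a corner, or by \eqref{eq:corner} this edge belongs to the
bundle. In both cases the bundle was deleted, a contradiction.
\end{proof}

It remains to choose the options. On each chord of $G^+$, a \emph{run} is a
maximal sequence of consecutive edges whose endpoints all have the same colour
in $X$. An end of a run is \emph{inner} if the chord continues beyond it. In
that case the next triangle is not monochromatic, so it lies in a face of $G$
containing an edge cut by $X$. There are at most $2\cdot\OPT$ such faces. Each
consists of $O(1)$ triangles, and each triangle accounts for at most four inner
ends. We may therefore fix a constant $C$, depending only on $c$, such that
\begin{itemize}
\item there are at most $C\cdot\OPT$ inner ends, and
\item a bundle on a line of level $i$ has at most $C2^i$ edges.
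\end{itemize}

Let $q=\lceil C^2/\eps\rceil$ and $b=\lceil2C^2(L+1)/\eps\rceil$. Divide each
bundle $B$ into at most $b$ \emph{blocks} of at most $\lceil|B|/b\rceil$
consecutive edges. The options of $B$ are all collections of at most $q+2$
disjoint ties, each of which is a union of consecutive blocks.

\begin{lem}\label{lem:runs}
For each $s$ there is a selection whose classes are monochromatic in $X$, such
that the expected cost over the choice of $s$ is at most $(1+\eps)\OPT$.
\end{lem}
\begin{proof}
In a leaf, tie exactly the edges not cut by $X$. For any other bundle $B$,
consider its non-empty intersections with the runs of the chord containing it,
and call them \emph{fragments}. Keep the first fragment, the last one, and all
those with more than $|B|/q$ edges. These are at most $q+2$ fragments. For each
of them, select as a tie the union of the blocks it contains, if there are any.
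All classes are then monochromatic. An edge that $X$ does not cut can fail to be
tied for two reasons.

First, its fragment may be discarded. A discarded fragment lies between two
other fragments of its bundle, so it is an entire run with two inner ends. Fix
such a run, with $a$ edges, and let $i$ be the level of its line. Neither the
run nor $a$ depends on $s$. The run is discarded only if $qa\le|B|\le C2^i$,
which by \eqref{eq:level} has probability at most $C/(qa)$. The expected loss
from this run is therefore at most $C/q$, regardless of its length. There are at
most $C\cdot\OPT/2$ runs with two inner ends, so the total expected loss is at
most $C^2\OPT/(2q)\le\eps\OPT/2$.

Second, the edge may lie in a block that meets its fragment without being
contained in it. This block contains an inner end of the corresponding run. We
charge the lost edges to this end, and there are at most
$\lceil|B|/b\rceil-1\le C2^i/b$ of them. Each inner end is charged at most once.
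By \eqref{eq:level} the total expected loss is at most
$C\cdot\OPT\cdot C(L+1)/b\le\eps\OPT/2$.
\end{proof}

\begin{thm}\label{thm:mesh}
On meshes of constant density, and in particular on solid grid graphs, a
near-balanced solution of expected cut size at most $(1+\eps)\OPT$ can be
computed in time
\[
n\cdot(\log n/\eps)^{O(1/\eps)}\cdot(k/\eps)^{O(1/\eps^2)} .
\]
The algorithm can be made deterministic at the expense of a further factor
$O(n)$.
\end{thm}
\begin{proof}
Choose $s$ and construct the bundles. This takes linear time per level, since
all chords on parallel lines of one level can be removed in a single pass. We
have $r=q+2=O(1/\eps)$ and $M\le(b+1)^{2r}$, and $t=O(1)$ by
Lemma~\ref{lem:treewidth}. As $n/U\le k$, Lemma~\ref{lem:dp} finds a cheapest
selection for each signature within the stated time. There are
$(k/\eps)^{O(1/\eps^2)}$ signatures. The feasible ones are found by adding
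configurations one bin at a time. We take a cheapest selection with a feasible
signature and merge its classes by Lemma~\ref{lem:packing}.

The classes of the selection in Lemma~\ref{lem:runs} refine $X$, so they are
packable and their signature is feasible. The selection we take costs no more.
For the deterministic version we try all $2^L<2n$ values of $s$.
\end{proof}

We turn to graphs without a $K_h$ minor, for fixed $h$. Planar graphs have
$h=5$. We use two published results.
\begin{itemize}
\item[(A)] (Klein {\it et al.}~\cite{KPR93}; see~\cite{CF25} for the best
parameter.) There is a constant $\beta=\beta(h)\ge1$ with the following
property. Given a $K_h$-minor-free graph, edge lengths $\ell\ge0$, and
$\Delta>0$, one can find in expected polynomial time a partition of cut size at
most $\frac\beta\Delta\sum_e\ell(e)$, in which any two vertices of the same set
are at distance at most $\Delta$ in the graph.
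\item[(B)] (Demaine {\it et al.}~\cite{DHK05}.) For any $p\ge1$, the edges of a
$K_h$-minor-free graph can be divided in polynomial time into $p+1$ sets such
that any $p$ of them form a graph of treewidth $O(p)$.
\end{itemize}

The next lemma contracts a piece without knowledge of $X$. Its important feature
is that the factor $1+5\beta$ does not depend on the precision $\Delta$.

\begin{lem}\label{lem:contract}
Let $H$ be a connected $K_h$-minor-free graph with $N$ vertices and $m$ edges,
let $1\le x\le m$, and let $0<\Delta<1$. In expected time $\poly(N/\Delta)$ one
can compute a list of partitions of $H$ into connected \emph{clusters}, each
partition of cut size at most $\beta x/\Delta$, with the following property. For
every colouring $Z$ of $H$ of cut size at most $x$, there are a partition in the
list and a colouring $Y$ that is constant on its clusters, such that $Y$ has cut
size at most $(1+5\beta)x$ and differs from $Z$ on at most $5\Delta N$ vertices.
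\end{lem}
\begin{proof}
Let $\Lambda=3\beta x/\Delta$ and $T=\lceil2\Lambda\log_2(2m)/\beta\rceil$. We
maintain edge weights $w(e)$, initially $1$, and perform $T$ rounds.

In each round let $\ell(e)=x\,w(e)/\sum_{e'}w(e')$. Apply (A) to these lengths
and take the connected components of the resulting sets as clusters. The cut
size is at most $\beta x/\Delta$. Choose any vertex of each cluster as its
centre. For each vertex $v$, fix a shortest path $P_v$ in $H$ to the centre of
its cluster. This path has length at most $\Delta$. Let $d_v$ be the number of
edges at $v$ that lead to another cluster, and put
\[
a_v=d_v+\frac{\beta x}{\Delta N},\qquad \load(e)=\sum_{v:\,e\in P_v}a_v .
\]
Then $\sum_va_v\le\Lambda$. Consequently $\load(e)\le\Lambda$ for all $e$, and
\begin{equation}\label{eq:load}
\sum_e\ell(e)\load(e)\le\Delta\Lambda=3\beta x .
\end{equation}
We end the round by multiplying each $w(e)$ by $1+\load(e)/\Lambda$.

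By \eqref{eq:load} the total weight grows by a factor of at most
$1+3\beta/\Lambda$ per round. Let $\lambda(e)$ be the sum of the loads of $e$
over all rounds. Since $1+z\ge2^z$ for $z\in[0,1]$, we get
$2^{\lambda(e)/\Lambda}\le m\exp(3\beta T/\Lambda)$. Hence
\[
\lambda(e)\le\Lambda\log_2m+4.5\,\beta T\le5\beta T .
\]

Let $Z$ be given. In some round the at most $x$ edges cut by $Z$ have total load
at most $5\beta x$. Consider the partition of that round, and let $Y$ give each
cluster the colour of its centre in $Z$. Call $v$ \emph{bad} if $Y(v)\ne Z(v)$.
The path of a bad vertex contains an edge cut by $Z$, so
\[
\sum_{v\text{ bad}}\Bigl(d_v+\frac{\beta x}{\Delta N}\Bigr)\le5\beta x .
\]
Thus at most $5\Delta N$ vertices are bad. An edge cut by $Y$ joins two
clusters, and it either is cut by $Z$ or has a bad endpoint. By the same
inequality there are at most $x+5\beta x$ such edges.
\end{proof}

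\begin{thm}\label{thm:minor}
For every fixed $h$, a near-balanced solution of cut size at most
$(2+7\beta(h))\cdot\OPT$ can be computed on $K_h$-minor-free graphs in expected
time $2^{\poly(1/\eps)}n^{O(1)}$. In particular, planar graphs admit an absolute
constant ratio for all $k$ and $\eps$.
\end{thm}
\begin{proof}
We obtain the pieces from the spreading metric of Even {\it et
al.}~\cite{ENRS99}. In polynomial time one can find lengths $\ell\ge0$ of least
total length such that
\[
\sum_{u\in A}\mathrm{dist}_\ell(v,u)\ge|A|-U\qquad\text{for all }A\subseteq V
\text{ and }v\in A .
\]
Giving length $1$ to the edges cut by $X$ and $0$ to all others is feasible, so
$\sum_e\ell(e)\le\OPT$. Apply (A) with diameter $1/2$. Each resulting set $A$
satisfies $|A|/2\ge|A|-U$, that is, $|A|\le2U$. The connected components of
these sets are the pieces, and their cut size is at most $2\beta\cdot\OPT$.

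For a piece $Q$ we use the template with the single atom $Q$, which covers the
case $x_Q=0$. In addition we apply Lemma~\ref{lem:contract} to $G[Q]$ with
$\Delta=\gamma^2/5$, for every $x\in\{1,\ldots,|E(G[Q])|\}$. Each partition in
the list yields a template whose atoms are the clusters, as follows.

Contracting the clusters and merging parallel edges gives a $K_h$-minor-free
graph $\Gamma$. Its edges represent at most $\beta x/\Delta$ edges of $G$ in
total. Apply (B) to $\Gamma$ with $p=\lceil\beta/\Delta\rceil$. One of the $p+1$
edge sets represents at most $x$ edges of $G$, and we put these edges in no
bundle. For every other edge of $\Gamma$, the edges it represents form a bundle
with two options: the whole bundle as one tie, or no tie. The incidence graph is
a subdivision of a graph of treewidth $O(p)$, so it has treewidth $O(1/\eps^2)$.

Now let $x=x_Q\ge1$, and let $Y$ be the colouring that Lemma~\ref{lem:contract}
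provides for the restriction of $X$ to $Q$. In the corresponding template, tie a
bundle exactly if its two clusters have the same colour in $Y$. This selection
costs at most $(1+5\beta)x+x$. Its classes are monochromatic in $Y$, and $Y$
differs from $X$ on at most $5\Delta|Q|\le2\gamma^2U$ vertices. So the selection
is faithful. Lemma~\ref{lem:pieces} applies with $S\le2\beta\cdot\OPT$ and
$\rho=2+5\beta$.
\end{proof}

\section{Conclusions}

We have shown that near-balanced solutions can be approximated within $1+\eps$
on solid grids and uniform meshes, and within a constant on planar graphs, for
any number of sets. In both cases the logarithmic factor of earlier algorithms
disappears. In general graphs, lowering the permitted set size from $2U$ to
$(1+\eps)U$ adds only $O(\sqrt{\log n})$ to the ratio when $\eps$ is fixed.

The hardness results of~\cite{F13} show that two features of these theorems are
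necessary. The slack in the set sizes cannot be removed, and the dependence of
the running time on $1/\eps$ cannot be made polynomial. Both statements hold
already for solid grid graphs and for ratios as large as $n^{1/2-\delta}$,
unless P=NP. For randomised algorithms the assumption becomes
NP$\,\not\subseteq\,$BPP. Theorem~\ref{thm:minor} confirms that fixed-parameter
tractability, with parameter $1/\eps$, does get around this hardness.

We have not obtained an approximation scheme for all planar graphs when $k$ is
part of the input. The proof of Theorem~\ref{thm:mesh} does not extend to meshes
with many large holes. If chords end at holes, they no longer separate the graph
and Lemma~\ref{lem:treewidth} fails. If they continue across holes, the number
of inner ends is no longer bounded in terms of $\OPT$. The proof of
Theorem~\ref{thm:minor}, on the other hand, loses a constant factor both in
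forming the pieces and in contracting them.

Two further questions concern the parameters. Can the factor $k^{O(1/\eps^2)}$
in Theorem~\ref{thm:mesh} be replaced by a function of $\eps$ times a fixed
polynomial in $k$? And can the ratio in Theorem~\ref{thm:general} be made
independent of $\eps$?

\begin{thebibliography}{99}
\small

\bibitem{AR06}
K.~Andreev and H.~R\"acke.
Balanced graph partitioning.
{\em Theory of Computing Systems}, 39(6):929--939, 2006.

\bibitem{A98}
S.~Arora.
Polynomial time approximation schemes for Euclidean traveling salesman and other
geometric problems.
{\em Journal of the ACM}, 45(5):753--782, 1998.

\bibitem{ARV09}
S.~Arora, S.~Rao, and U.~Vazirani.
Expander flows, geometric embeddings and graph partitioning.
{\em Journal of the ACM}, 56(2), 2009.

\bibitem{BFK14}
N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and
R.~Schwartz.
Min-max graph partitioning and small set expansion.
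{\em SIAM Journal on Computing}, 43(2):872--904, 2014.

\bibitem{BDD16}
H.~L. Bodlaender, P.~G. Drange, M.~S. Dregi, F.~V. Fomin, D.~Lokshtanov, and
M.~Pilipczuk.
A $c^kn$ 5-approximation algorithm for treewidth.
{\em SIAM Journal on Computing}, 45(2):317--378, 2016.

\bibitem{BH98}
H.~L. Bodlaender and T.~Hagerup.
Parallel algorithms with optimal speedup for bounded treewidth.
{\em SIAM Journal on Computing}, 27(6):1725--1746, 1998.

\bibitem{CF25}
J.~Conroy and A.~Filtser.
How to protect yourself from threatening skeletons: Optimal padded
decompositions for minor-free graphs.
arXiv:2504.00278, 2025.

\bibitem{CEH21}
J.~Cslovjecsek, F.~Eisenbrand, C.~Hunkenschr\"oder, L.~Rohwedder, and
R.~Weismantel.
Block-structured integer and linear programming in strongly polynomial and near
linear time.
In {\em Proceedings of SODA}, 2021. arXiv:2002.07745.

\bibitem{DHK05}
E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi.
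Algorithmic graph minor theory: Decomposition, approximation, and coloring.
In {\em Proceedings of FOCS}, pages 637--646, 2005.

\bibitem{EGK14}
M.~Englert, A.~Gupta, R.~Krauthgamer, H.~R\"acke, I.~Talgam-Cohen, and
K.~Talwar.
Vertex sparsifiers: New results from old techniques.
{\em SIAM Journal on Computing}, 43(4):1239--1262, 2014.

\bibitem{ENRS99}
G.~Even, J.~Naor, S.~Rao, and B.~Schieber.
Fast approximate graph partitioning algorithms.
{\em SIAM Journal on Computing}, 28(6):2187--2214, 1999.

\bibitem{F13}
A.~E. Feldmann.
Fast balanced partitioning is hard, even on grids and trees.
{\em Theoretical Computer Science}, 485:61--68, 2013. arXiv:1111.6745.

\bibitem{FF15}
A.~E. Feldmann and L.~Foschini.
Balanced partitions of trees and applications.
{\em Algorithmica}, 71:354--376, 2015.

\bibitem{FKM15}
K.~Fox, P.~N. Klein, and S.~Mozes.
A polynomial-time bicriteria approximation scheme for planar bisection.
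In {\em Proceedings of STOC}, 2015. arXiv:1504.08008.

\bibitem{HW17}
D.~J. Harvey and D.~R. Wood.
Parameters tied to treewidth.
{\em Journal of Graph Theory}, 84(4):364--385, 2017.

\bibitem{HNRS23}
M.~Henzinger, S.~Neumann, H.~R\"acke, and S.~Schmid.
Dynamic maintenance of monotone dynamic programs and applications.
In {\em Proceedings of STACS}, 2023. arXiv:2301.01744.

\bibitem{HS87}
D.~S. Hochbaum and D.~B. Shmoys.
Using dual approximation algorithms for scheduling problems: Theoretical and
practical results.
{\em Journal of the ACM}, 34(1):144--162, 1987.

\bibitem{KPR93}
P.~Klein, S.~Plotkin, and S.~Rao.
Excluded minors, network decomposition, and multicommodity flow.
In {\em Proceedings of STOC}, pages 682--690, 1993.

\bibitem{KNS09}
R.~Krauthgamer, J.~Naor, and R.~Schwartz.
Partitioning graphs into balanced components.
In {\em Proceedings of SODA}, pages 942--949, 2009.

\bibitem{LR99}
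T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing
approximation algorithms.
{\em Journal of the ACM}, 46(6):787--832, 1999.

\bibitem{R08}
H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
In {\em Proceedings of STOC}, pages 255--264, 2008.

\bibitem{RS16}
H.~R\"acke and R.~Stotz.
Improved approximation algorithms for balanced partitioning problems.
In {\em Proceedings of STACS}, 2016.

\end{thebibliography}

\end{document}
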